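\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Xr}{X^{\mathrm{ref}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\allowdisplaybreaks

\title{Sharp rates in the continuous time limit of\\ Ensemble Square Root Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

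\begin{document}
\maketitle

\begin{abstract}
We study how fast Ensemble Square Root Filters with step size $h$ approach the Ensemble Kalman-Bucy Filter when the model operator is merely Lipschitz-continuous. For deterministic model perturbations and linear observations, the mean-square error at the analysis times is $O(h^2)$, uniformly in the ensemble size, under a moment condition that cannot be weakened. For nonlinear Lipschitz observations it is $O(h)$. Both orders are exact. For stochastic model perturbations we answer a question left open by Lange and Stannat. The mean-square error is $O(h)$ if the linear observation operator is injective. For every ensemble size, however, there is a smooth, partially observed model with deterministic initial data in which no algorithm based on the sampled data attains this rate.
\end{abstract}

\section{Introduction.}

A continuous-time filtering problem is given by a signal $\Xr_t\in\R^d$ and observations $Y_t\in\R^p$,
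\begin{equation}
\dd\Xr_t=f(\Xr_t)\dd t+Q^{1/2}\dd W_t,\qquad \dd Y_t=g(\Xr_t)\dd t+C^{1/2}\dd V_t .
\end{equation}
Here $f,g$ are Lipschitz-continuous, $Q,C$ are positive definite, and $W,V$ are independent Brownian motions. An Ensemble Square Root Filter (ESRF) estimates the signal from the samples $Y_{kh}$ by moving an ensemble $Z_k$ of $M$ particles. Its formal limit as $h\to0$ is the Ensemble Kalman-Bucy Filter \cite{BR,dWRS}
\begin{equation}\label{EnKBF}
\dd X^{(i)}_t=f(X^{(i)}_t)\dd t+\dd\Xi^{(i)}_t+K_t\Big(\dd Y_t-\tfrac12\big(g(X^{(i)}_t)+\bar g(X_t)\big)\dd t\Big),
\end{equation}
where $K_t$ is the empirical Kalman gain and $\bar g$ the ensemble mean of $g$. The model perturbation $\Xi$ stands in for the signal noise. It is either a drift (the deterministic case) or a Brownian motion (the stochastic case).

Lange and Stannat \cite{LS} treat deterministic perturbations and linear $g$. For a square integrable signal, their main theorem states, first for linear and then for Lipschitz $f$, that
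\begin{equation}\label{LS1}
\E\sup_{t\le T}\|Z_{\lfloor t/h\rfloor}-X_t\|^2\in O(h).
\end{equation}
For stochastic perturbations and bounded $f,g$, they obtained in \cite{LS0}
\begin{equation}\label{LS2}
\sup_{t\le T}\E\|Z_{\lfloor t/h\rfloor}-X_t\|^2\in O(h),
\end{equation}
and \cite[Section 7]{LS} leaves open the extension of \eqref{LS2} to Lipschitz $f$ and linear $g$. Lange \cite{L} later admitted unbounded Lipschitz $f$ and $g$. Her $O(h)$ estimate is localized by stopping times, and its constant depends on the stopping level. In the linear Gaussian case, \cite{CJY} bounds the discretization bias of the mean of an idealized particle system by $O(h)$. The related limit for ensemble Kalman inversion is studied in \cite{BSWW}.

Let $\cE=\max_{kh\le T}\|Z_k-X_{kh}\|$ be the error at the analysis times. We prove the following, without stopping times and with upper bounds independent of $M$.
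\begin{itemize}
\item For deterministic perturbations and Lipschitz $f$, the error $\cE$ is of order $h$ in every $L^q$ if $g$ is linear. This doubles the order in \eqref{LS1}. For Lipschitz $g$ it is of order $\sqrt h$ (Theorem \ref{main}). Ensembles with $M\le d$ are included. Both orders are optimal, and so is the moment condition used for linear $g$ (Theorem \ref{sharp}).
\item For stochastic perturbations and Lipschitz $f$, \eqref{LS2} holds for injective linear $g$ (Theorem \ref{full}). For general linear $g$ it is false, whatever the ensemble size (Theorem \ref{counter}).
\end{itemize}
The analysis also shows that \eqref{LS1} needs two corrections. The supremum over all $t$ costs a factor $\log(1/h)$ (Proposition \ref{levy}). Moreover, for nonlinear $f$, second moments of the signal do not imply any algebraic rate (Theorem \ref{sharp}(c)).

Sections \ref{sAlg} and \ref{sPert} describe the algorithms and the perturbations. Section \ref{sDet} treats the deterministic case and Section \ref{sSto} the stochastic one. Auxiliary estimates are proved in the appendices.

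\subsection{Notation.}
We write $|\cdot|$ for Euclidean and operator norms and $|\cdot|_F$ for the Frobenius norm. An ensemble is a matrix $X=[X^{(1)},\dots,X^{(M)}]$, $M\ge2$, with norm $\|X\|^2=\frac1M\sum_i|X^{(i)}|^2$, mean $\bar X$ and deviations $\hat X=X-\bar X$. A vector is identified with the ensemble whose members all equal it. Functions act on each member, and $\bar g(X),\hat g(X)$ are the mean and deviations of $g(X)$. Put
\begin{gather*}
\Cov(X,X')=\tfrac1{M-1}\hat X\hat X'^{\top},\qquad P(X)=\Cov(X,X),\\
K(X)=\Cov(X,g(X))C^{-1},\qquad B(X)=f(X)-\tfrac12K(X)\hat g(X).
\end{gather*}
With $K_t=K(X_t)$, equation \eqref{EnKBF} reads
\begin{equation}\label{lim}
\dd X_t=B(X_t)\dd t+\dd\Xi_t+K_t\big(\dd Y_t-\bar g(X_t)\dd t\big).
\end{equation}

The grid is $t_k=kh$, $0\le k\le L=T/h$, with $h\le1$. For $t\in[t_k,t_{k+1})$ let $\eta(t)=t_k$ and $\nu(t)=k$. We write $\Delta Y_k=Y_{t_{k+1}}-Y_{t_k}$, and likewise for other processes. The $L^q(\P)$-norm is $\|\cdot\|_q$. The initial data are independent of all Brownian motions. Set $e_k=Z_k-X_{t_k}$ and $\zeta=|\Xr_0|+|\bar X_0|$. We will use the conditions
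\begin{equation*}
\E\exp(\lambda\zeta^\theta)<\infty\quad\text{for all }\lambda>0.\tag{$\mathrm M_\theta$}
\end{equation*}

Unless stated otherwise, the constants $c$ and those in $\lesssim$ and $O(\cdot)$ depend only on the model, on $T$, on the integrability exponent and on the bounds in our hypotheses. In particular they do not depend on $h$ or $M$.

We have $|\Cov(X,X')|_F\le2\|\hat X\|\|\hat X'\|$ and $\|\hat g(X)\|\le\Lip(g)\|\hat X\|$. Hence $\|\hat X\|^2,\|\hat X'\|^2\le n$ implies
\begin{equation}\label{Lip}
\begin{gathered}
|K(X)|\lesssim n,\qquad |K(X)-K(X')|\lesssim\sqrt n\,\|X-X'\|,\\
\|K(X)\hat g(X)-K(X')\hat g(X')\|\lesssim n\|X-X'\|.
\end{gathered}
\end{equation}
If $g$ is affine, $\|X-X'\|$ can be replaced by $\|\hat X-\hat X'\|$ in \eqref{Lip}.

\section{Algorithms.}\label{sAlg}

Given $Z_k$ and a perturbation $\Xi^h_k$, an ESRF computes
\begin{equation}\label{alg}
\begin{aligned}
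\text{Forecast:}\quad& Z^f_k=Z_k+hf(Z_k)+\Xi^h_k,\\
\text{Update:}\quad& \bar Z_{k+1}=\bar Z^f_k+K^h_k\big(\Delta Y_k-h\bar g(Z^f_k)\big),\qquad \hat Z_{k+1}=\hat Z^f_k\cT_k .
\end{aligned}
\end{equation}
Here $K^h_k=\Cov(Z^f_k,g(Z^f_k))(C+hHH^\top)^{-1}$ with $H=(M-1)^{-1/2}\hat g(Z^f_k)$. We admit every measurable function $\cT_k$ of the forecast such that, with $\mathbf 1=(1,\dots,1)^\top$,
\begin{equation}\label{T}
\cT_k\mathbf 1=\mathbf 1,\quad \cT_k\cT_k^\top=(\Id+hH^\top C^{-1}H)^{-1},\quad
\big|\cT_k-\Id+\tfrac h2H^\top C^{-1}H\big|\lesssim h^2|H|^4 .
\end{equation}

This includes the three algorithms of \cite[Section 4]{LS}. The Ensemble Adjustment and Ensemble Transform Kalman Filters \cite{And,BEM}, in the form given there, have $\cT_k=(\Id+hH^\top C^{-1}H)^{-1/2}$. Then \eqref{T} follows from $|(1+x)^{-1/2}-1+x/2|\le3x^2/8$ for $x\ge0$. The filter of Whitaker and Hamill \cite{WH} has
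\[
\cT_k=\Id-hH^\top NH,\qquad N=S^{-1}(S+C^{1/2})^{-1},\qquad S=(C+hHH^\top)^{1/2}.
\]
The second property in \eqref{T} follows from $N+N^\top-N(S^2-C)N^\top=S^{-2}$. The third follows from $|N|\lesssim1$ and $N^{-1}-2C=hHH^\top+C^{1/2}(S-C^{1/2})=O(h|H|^2)$.

For all these filters,
\begin{equation}\label{exp}
\big\|\hat Z_{k+1}-\hat Z^f_k+\tfrac h2K(Z^f_k)\hat g(Z^f_k)\big\|\lesssim h^2\|\hat Z^f_k\|^5,\qquad
|K^h_k-K(Z^f_k)|\lesssim h\|\hat Z^f_k\|^4 .
\end{equation}

\section{Model perturbations.}\label{sPert}

\begin{assumption}[deterministic perturbations]\label{A1}
We have $\dd\Xi_t=D_t\dd t$ and $\Xi^h_k=hD^h_k$, where $D_t$ and $D^h_k$ are adapted ensembles with mean zero, and $X$ solves \eqref{lim}. There is a constant $\kappa$ such that, almost surely, for all $k$ and $t\in[t_k,t_{k+1})$,
\[
\|\hat X_t\|,\|\hat Z_k\|,\|D_t\|,\|D^h_k\|\le\kappa,\qquad \|D^h_k-D_t\|\le\kappa(h+\|e_k\|),\qquad\|e_0\|\le\kappa h .
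\]
\end{assumption}

The middle condition is Assumption 3 of \cite{LS} with $X_{t_k}$ in place of $X_t$ on the right-hand side. The original version tolerates a mismatch of size $\sqrt h$ between the perturbations, and likewise between the initial ensembles, so ours is its first-order counterpart. We do not need the identities
\begin{equation}\label{covid}
\Cov(X_t,D_t)=\Cov(Z_k,D^h_k)=\tfrac12Q
\end{equation}
imposed in \cite{LS}.

\begin{example}\label{ex}
The standard choice \cite{dWRS,LS} is $D_t=D(X_t)$ and $D^h_k=D(Z_k)$, where $D(X)=\frac12QP(X)^\dagger\hat X$ and $\dagger$ denotes the pseudo-inverse.
\end{example}

\begin{lemma}\label{lex}
Let $d_*=\min(d,M-1)$ and $\|e_0\|\lesssim h$. Suppose that $P(X_0)$ and $P(Z_0)$ have trace at most $b_0$ and $d_*$-th largest eigenvalue at least $a_0$, for constants $a_0,b_0>0$. Then in Example \ref{ex} equation \eqref{lim} has a unique strong solution, and Assumption \ref{A1} holds for $h\le h_0$, with $\kappa$ and $h_0$ independent of $M$. Moreover $\|D^h_k-D_t\|\lesssim h+\|\hat e_k\|$ for $t\in[t_k,t_{k+1})$.
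\end{lemma}

This is proved in Appendix \ref{appB}.

\begin{assumption}[stochastic perturbations]\label{A2}
We have $\Xi^{(i)}=Q^{1/2}W^{(i)}$ and $\Xi^h_k=\Delta\Xi_k$, with Brownian motions $W^{(i)}$ independent of each other and of $W,V$. Moreover $Z_0=X_0$ and $\|\hat X_0\|\le\kappa$.
\end{assumption}

In this case \eqref{lim} has a unique global strong solution \cite[Section 2.1]{L}.

\section{Continuous time limit I: deterministic model perturbations.}\label{sDet}

\begin{theorem}\label{main}
Let $f,g$ be Lipschitz-continuous, let Assumption \ref{A1} hold, and let $q\ge2$.
\begin{enumerate}
\item[(a)] If $g$ is affine and $(\mathrm M_{1/2})$ holds, then $\|\cE\|_q\lesssim h$.
\item[(b)] If $(\mathrm M_1)$ holds, then $\|\cE\|_q\lesssim\sqrt h$.
\item[(c)] Let $f,g$ be affine, and let the perturbations satisfy \eqref{covid} or be those of Lemma \ref{lex}. Then $\|\cE\|_q\lesssim h(1+\|\zeta\|_q)$.
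\end{enumerate}
\end{theorem}

\subsection{Preliminaries.}
The following decomposition holds for both kinds of perturbation. Put
\begin{align*}
J_k&=\Delta Y_k-h\bar g(X_{t_k}),\qquad \delta_k=K(Z_k)-K_{t_k},\qquad \Lambda_t=1+\sup_{s\le t}\big(|\Xr_s|+\|X_s\|\big),\\
R_k&=\hat Z_{k+1}-\hat Z^f_k+\tfrac h2K(Z_k)\hat g(Z_k)+\Xi^h_k-\Delta\Xi_k,\\
\rho_k&=\int_{t_k}^{t_{k+1}}\big(B(X_s)-B(X_{t_k})\big)\dd s+\int_{t_k}^{t_{k+1}}(K_s-K_{t_k})\big(\dd Y_s-\bar g(X_s)\dd s\big)\\
&\quad-K_{t_k}\int_{t_k}^{t_{k+1}}\big(\bar g(X_s)-\bar g(X_{t_k})\big)\dd s .
\end{align*}
Note that $J_k=C^{1/2}\Delta V_k+O(h\Lambda_{t_{k+1}})$. Subtracting \eqref{lim} from \eqref{alg} gives
\begin{equation}\label{err}
\begin{aligned}
e_{k+1}-e_k&=h\big(B(Z_k)-B(X_{t_k})\big)+R_k-\rho_k\\
&\quad+\big(K^h_k-K(Z_k)\big)J_k+\delta_kJ_k-hK^h_k\big(\bar g(Z^f_k)-\bar g(X_{t_k})\big).
\end{aligned}
\end{equation}
The second line is common to all members, so it does not contribute to $\hat e_{k+1}$. We collect the consistency errors in
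\begin{equation}\label{S}
\cS=h\Lambda_T+\max_{m\le L}\Big\|\sum_{k<m}\rho_k\Big\|+\max_{m\le L}\Big|\sum_{k<m}\big(K^h_k-K(Z_k)\big)J_k\Big|.
\end{equation}

The first integral in $\rho_k$ is the error of a Riemann sum for a nonsmooth function. Such errors are studied in \cite{AC,Alt}, and for nondegenerate additive noise \cite{BDG} gives order $1-\varepsilon$ for the Euler scheme with bounded Lipschitz drift. Our noise only translates the ensemble, so we need a version without ellipticity.

\begin{lemma}\label{quad}
Let $\dd U=b\dd t+\sigma\dd V$ take values in a Euclidean space, and let $r\ge2$. Suppose that $\|b_t\|_r,\|\sigma_t\|_r\le A$ and $\|\sigma_t-\sigma_s\|_r\le A|t-s|^{1/2}$. If $F$ is a $1$-Lipschitz map into a Euclidean space, then
\[
\Big\|\max_{m\le L}\Big|\int_0^{t_m}\big(F(U_s)-F(U_{\eta(s)})\big)\dd s\Big|\Big\|_r\le c(p,r,T)\,Ah .
\]
\end{lemma}

\begin{lemma}\label{cons}
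Under Assumption \ref{A1}, $\Lambda_T+\max_k\|Z_k\|\lesssim\zeta+\zeta'$, where $\E e^{\lambda\zeta'}\le c_\lambda$ for all $\lambda$. For $r\ge2$ we have $\|\cS\|_r\lesssim\sqrt h\,(1+\|\zeta\|_{2r})^2$. If $g$ is affine, then $\|\cS\|_r\lesssim h(1+\|\zeta\|_r)$.
\end{lemma}

Both lemmas are proved in Appendix \ref{appA}. The term $\delta_kJ_k$ in \eqref{err} has a random, unbounded Lipschitz constant. As in \cite{HJ}, we compensate for this with exponential moments.

\begin{lemma}\label{stab}
Let $0<\Gamma_0\le\dots\le\Gamma_L$ be adapted with $\E e^{\lambda\Gamma_L}\le c_\lambda$ for all $\lambda$, and let $\cS'\ge0$. Suppose that for each $n\in\mathbb N$ there is an adapted sequence $y_k\ge\|e_k\|$ such that, on $\{\Gamma_m\le n\}$,
\begin{equation}\label{hyp}
y_m\lesssim n\cS'+nh\sum_{k<m}y_k+\Big|\sum_{k<m}\delta_kC^{1/2}\Delta V_k\Big|,\qquad|\delta_m|\lesssim\sqrt n\,y_m,
\end{equation}
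with constants independent of $m$ and $n$. Then $\|\cE\|_q\lesssim\|\cS'\|_{2q}$.
\end{lemma}

\begin{proof}
Let $\chi_k=1_{\{\Gamma_k\le n\}}$ and $u_m=\|\max_{j\le m}\chi_jy_j\|_{2q}$. Since $\chi_k$ decreases, it may be inserted in both sums in \eqref{hyp}. Burkholder's inequality then gives
\[
u_m\le c\Big(n\|\cS'\|_{2q}+nh\sum_{k<m}u_k+\Big(nh\sum_{k<m}u_k^2\Big)^{1/2}\Big).
\]
If $\cS'\in L^{2q}$, all $u_m$ are finite by induction. The number $u=\max_ke^{-\lambda t_k}u_k$ satisfies
\[
u\le cn\|\cS'\|_{2q}+c\big(n/\lambda+\sqrt{n/\lambda}\big)u .
\]
Taking for $\lambda$ a large multiple of $n$, we find $u_L\lesssim e^{cn}\|\cS'\|_{2q}$. Splitting according to $n-1<\Gamma_L\le n$ and using the Cauchy-Schwarz inequality,
\[
\|\cE\|_q\lesssim\|\cS'\|_{2q}\sum_{n\ge1}e^{cn}\,\P[\Gamma_L>n-1]^{1/(2q)}\lesssim\|\cS'\|_{2q}.\qedhere
\]
\end{proof}

\subsection{The continuous time limit.}
\begin{proof}[Proof of Theorem \ref{main}]
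By Assumption \ref{A1}, $\|\hat Z^f_k\|\lesssim1$ and $\|Z^f_k-Z_k\|\lesssim h(\Lambda_T+\|e_k\|)$. Together with \eqref{Lip} and \eqref{exp}, this bounds $R_k$ and the last term of \eqref{err} by $ch(h\Lambda_T+\|e_k\|)$. Summing \eqref{err}, we obtain
\begin{align}
\|\hat e_m\|&\lesssim\cS+h\sum_{k<m}\|e_k\|,\label{e1}\\
\|e_m\|&\lesssim\cS+h\sum_{k<m}\|e_k\|+\Lambda_{t_m}h\sum_{k<m}|\delta_k|+\Big|\sum_{k<m}\delta_kC^{1/2}\Delta V_k\Big|.\label{e2}
\end{align}

On (b): since $|\delta_k|\lesssim\|e_k\|$, \eqref{e2} gives \eqref{hyp} with $\Gamma_k=\Lambda_{t_k}$, $y_k=\|e_k\|$ and $\cS'=\cS$. Now apply Lemmas \ref{cons} and \ref{stab}.

On (a): here $|\delta_k|\lesssim\|\hat e_k\|$, and the large factor $\Lambda$ is absent from \eqref{e1}. We therefore choose
\[
\Gamma_k=\Lambda_{t_k}^{1/2},\qquad y_k=\|e_k\|+n\|\hat e_k\| .
\]
On $\{\Gamma_m\le n\}$ we have $\Lambda_{t_m}|\delta_k|\lesssim n^2\|\hat e_k\|\le ny_k$. Adding $n$ times \eqref{e1} to \eqref{e2} gives \eqref{hyp}, and the same two lemmas apply.

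On (c): we first show that $|\delta_k|\lesssim h$. Under \eqref{covid}, $P(X_t)$ solves the Kalman-Bucy Riccati equation, and $P(Z_k)$ follows its Euler scheme up to $O(h^2)$ per step. Both are bounded, so they differ by $O(h)$, as in \cite[Section 3]{LS}. In the setting of Lemma \ref{lex}, $\hat B(X)$ depends only on $\hat X$, so the centered part of \eqref{err} gives $\|\hat e_{k+1}\|\le(1+ch)\|\hat e_k\|+ch^2$. Again $|\delta_k|\lesssim h$. The maxima over $m$ of the last two terms in \eqref{e2} thus have $L^q$-norm $O(h\|\Lambda_T\|_q)$. Gronwall's inequality and Lemma \ref{cons} finish the proof.
\end{proof}

\subsection{Optimality.}

\begin{theorem}\label{sharp}
Consider the Ensemble Transform Kalman Filter with the perturbations of Example \ref{ex} and a deterministic initial ensemble $Z_0=X_0$ as in Lemma \ref{lex}.
\begin{enumerate}
\item[(a)] There is a scalar linear model in which every function of $(Y_{t_k})_{k\le L}$ has $L^2$-distance at least $ch$ from $X_T$, where $c>0$.
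\item[(b)] Let $g$ be Lipschitz, of class $C^1$ and not affine, and let $\Xr_0$ be deterministic. For all Lipschitz $f$ and all $M,T$, there is a nonempty open set of $X_0$ for which $\liminf_{h\to0}h^{-1/2}\|\cE\|_2>0$.
\item[(c)] There is a model with smooth, bounded, Lipschitz $f$, linear $g$ and $\Xr_0=(\zeta,0,0)$ such that, for every law of $\zeta\ge0$,
\begin{equation}\label{low}
\E\,\cE^q\ge c\,\E\Big[\min\big(\tfrac1{20},he^{\sqrt\zeta/10}\big)^q\,1_{\{\zeta_0\le\zeta\le1/h\}}\Big],
\end{equation}
where $c,\zeta_0>0$ are absolute constants. In this model, $\|\cE\|_q=O(h)$ for all $q$ if and only if $(\mathrm M_{1/2})$ holds. If $\P[\zeta>x]=x^{-3}$ for $x\ge1$, then $\E\,\cE^2\gtrsim\log(1/h)^{-6}$ for small $h$.
\end{enumerate}
\end{theorem}

\begin{proof}
On (a): take $f=0$, $g(x)=x$ and $Q=C=P(X_0)=1$. Then $K_t=1$ and $\bar X_T=e^{-T}\bar X_0+\int_0^Te^{s-T}\dd Y_s$. Given $\Xr$ and $(V_{t_k})$, its conditional variance is
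\[
\sum_k\min_{a\in\R}\int_{t_k}^{t_{k+1}}(e^{s-T}-a)^2\dd s\ge Te^{-2T}h^2/12 .
\]

On (b): let $K'$ be the derivative of $K$, let $\mathbf e_j$ be the unit vectors, and define the continuous function
\[
\Theta(X)=\sum_{j\le p}\big|K'(X)[K(X)C^{1/2}\mathbf e_j]\,C^{1/2}\big|_F^2 .
\]
As $g$ is not affine on some line, there are $x,x'$ with $g(x)\ne g(x')$ and $(g'(x)-g'(x'))(x-x')\neq0$. Put one member at $x$ and all others at $x'$. Then $K=M^{-1}(x-x')(g(x)-g(x'))^\top C^{-1}$ has range $\R(x-x')$, and its derivative along the translation by $x-x'$ is nonzero. Hence $\Theta>0$ at this ensemble, and also at nearby ensembles $X_0$ whose covariance has rank $d_*$.

Fix $t\le T$, and put $m=\nu(t)$ and $I=\int_0^{t_m}(K_s-K_{\eta(s)})C^{1/2}\dd V_s$. All other terms of $\sum_{k<m}\rho_k$ are time integrals, so $\|\sum_{k<m}\rho_k-I\|_2\lesssim t\sqrt h$. The derivative $K'$ is continuous and bounded on $\{\|\hat X\|\le\kappa\}$. Therefore, in $L^2$ and uniformly in $s$,
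\[
K_s-K_{\eta(s)}=K'(X_{\eta(s)})\big[K_{\eta(s)}C^{1/2}(V_s-V_{\eta(s)})\big]+o(\sqrt h).
\]
By It\^o's isometry, $h^{-1}\E|I|^2\to\frac12\int_0^t\E\,\Theta(X_s)\dd s$. For small $t$ this is at least $t\Theta(X_0)/4$, so $\|\sum_{k<m}\rho_k\|_2\gtrsim\sqrt h$ for a suitable fixed $t$. On the other hand, solving \eqref{err} for $\rho_k$ gives $\|\sum_{k<m}\rho_k\|_2\lesssim\|\cE\|_4+h$. The claim follows from $\|\cE\|_4^3\le\|\cE\|_2\|\cE\|_8^2$ and Theorem \ref{main}(b).

On (c): let $d=M=3$, $T=C=1$ and $Q=\Id$. Write points as $(y,u,s)$ and set
\[
g(y,u,s)=y,\qquad f(y,u,s)=\big(0,\ \phi(u-\gamma(s))+\gamma'(s),\ 1\big).
\]
Here $\phi,\gamma\in C_c^\infty(\R)$ satisfy $\phi(u)=u$ for $|u|\le\frac14$, $\phi(u)=0$ for $|u|\ge\frac12$, and $\gamma(s)=-s^2$ on $[0,1]$. The members start with $y$-coordinates $3^{-1/2}(-1,2,-1)$, $u$-coordinates $(-1,0,1)$ and $s=0$. In both filters $s$ is a clock common to all members. The exact solution has constant $y$-deviations, $u$-coordinates $\gamma(t)+\sqrt{1+t}\,(-1,0,1)$, gain $(1,0,0)^\top$ and $y$-mean $\int_0^te^{r-t}\dd Y_r$.

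Consider the event that $V$ and the first component of $W$ are bounded by $1$ on $[0,1]$. It has positive probability and is independent of $\zeta$. On this event, suppose that $\cE\le\frac1{20}$ and $\zeta_0\le\zeta\le1/h$, and put $\omega=\sqrt\zeta$. We show that $\cE\ge he^{\omega/10}$.

For the second member of $Z_k$, let $v_k=u-\gamma(t_k)$, and let $a_k$ and $r_k$ be its $y$- and $u$-deviations. Let $w_k$ be the $(y,u)$-entry of $P(Z_k)$. Since $\cE\le\frac1{20}$, we have $1\le a_k\le2$, the $(y,u)$-block of $P(Z_k)$ and its inverse are bounded, and $\phi$ takes the values $(0,v_k,0)$ on the members. The off-diagonal entry of that inverse is $O(|w_k|)$. The update divides the $(y,u)$-covariance by $1+hP(Z^f_k)_{yy}$, and the result $w_{k+1}$ is also the $u$-component of $K^h_k$. With $z_k=|v_k|+|r_k|+|w_k|$, \eqref{alg} therefore gives
\begin{align*}
w_{k+1}-w_k&=\tfrac h2a_kv_k+O(h|w_k|+h^2z_k),\qquad r_{k+1}-r_k=O(hz_k),\\
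v_{k+1}-v_k&=h^2+w_{k+1}\big(h\zeta e^{-t_k}+\Delta V_k\big)+O(hz_k).
\end{align*}
The term $h^2$ is the local Euler error for $\gamma$. Put $x_k=v_k-w_kV_{t_k}$ and $b_k=\omega w_k$. As $h\omega^2\le1$, we obtain, up to errors $O(h(|x_k|+|b_k|+|r_k|))$,
\[
x_{k+1}-x_k=h^2+h\omega e^{-t_k}b_k,\qquad b_{k+1}-b_k=\tfrac12h\omega a_kx_k,\qquad r_{k+1}-r_k=0 .
\]
If $\zeta_0$ is large, induction from $x_0=b_0=r_0=0$ shows that $x_k,b_k\ge0$, that $|r_k|\le x_k+b_k$, and that
\[
x_{k+1}+b_{k+1}\ge(1+h\omega/4)(x_k+b_k)+h^2 .
\]
Thus $x_L+b_L\ge4h\omega^{-1}(e^{\omega/8}-1)$. The counterparts of $v$ and $w$ vanish for the exact solution, so $x_L+b_L\lesssim\omega\cE$. After enlarging $\zeta_0$, this proves \eqref{low}.

Necessity of $(\mathrm M_{1/2})$ follows by dividing \eqref{low} by $h^q$ and applying Fatou's lemma. Sufficiency is Theorem \ref{main}(a). For the last claim, restrict \eqref{low} to $\zeta\ge100\log^2(1/h)$.
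\end{proof}

The bound \eqref{low} also holds in the full-rank setting of \cite[Section 5.3]{LS}. To see this, delete the clock, take $\gamma=0$, and shift the $u$-coordinates of $Z_0$ by $h$. The forcing $h^2$ disappears, and the same induction starts from $x_0=h$.

\subsection{Extension to all times.}

\begin{proposition}\label{levy}
In each case of Theorem \ref{main}, with $\zeta\in L^2$ in case (c),
\[
\lim_{h\to0}\frac{\E\sup_{t\le T}\|Z_{\nu(t)}-X_t\|^2}{2h\log(1/h)}=\E\sup_{t\le T}|K_tC^{1/2}|^2 .
\]
\end{proposition}

\begin{proof}
The logarithm comes from L\'evy's modulus of continuity, as for the Euler scheme \cite{MG}. Put $\ell_h=\sqrt{2h\log(1/h)}$ and $\sigma_t=K_tC^{1/2}$. We have $\|\cE\|_2\lesssim\sqrt h$, and the drift moves $X$ by $O(h\Lambda_T)$ in one step. On each step, the supremum of $|\int_{\eta(t)}^t(\sigma_s-\sigma_{\eta(t)})\dd V_s|$ is $O(h)$ in $L^4$, so the maximum over all steps is $O(h^{3/4})$. It remains to study
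\[
\xi_h=\ell_h^{-1}\sup_t\big|\sigma_{\eta(t)}(V_t-V_{\eta(t)})\big|.
\]
For a fixed matrix $\Sigma\ne0$ we have $\log\P[\sup_{s\le1}|\Sigma V_s|>x]\sim-x^2/(2|\Sigma|^2)$. The steps are independent. Hence, over any fixed interval, $\ell_h^{-1}\sup|\Sigma(V_t-V_{\eta(t)})|$ is bounded in $L^4$ and tends to $|\Sigma|$ in probability. The bounded continuous process $\sigma$ can be approximated uniformly, in probability, by step processes with deterministic jump times and finitely many values. It follows that $\xi_h\to\sup_t|\sigma_t|$ in probability, and then in $L^2$.
\end{proof}

\section{Continuous time limit II: stochastic model perturbations.}\label{sSto}

Under Assumption \ref{A2} the ensemble spread is unbounded, and the outcome depends on the observation operator.

\begin{theorem}\label{full}
Let $f$ be Lipschitz-continuous and $g(x)=Gx$ with $G$ injective. Under Assumption \ref{A2} and $(\mathrm M_1)$, we have $\|\cE\|_q\lesssim\sqrt h$ for all $q\ge2$, and \eqref{LS2} holds.
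\end{theorem}

\begin{theorem}\label{counter}
Let $M\ge2$, $d=3$, $g(y)=y_1$, $Q=\Id$ and $C=1/(M-1)$. Let Assumption \ref{A2} hold with $\Xr_0=0$ and $X_0=0$. There are $T<\infty$ and a smooth $f$, with bounded derivatives of all positive orders, such that
\[
\lim_{h\to0}h^{-1}\,\E\|\mathcal Z^h-X_T\|^2=\infty
\]
whenever $\mathcal Z^h$ is a measurable function of $(Y_{t_k},\Xi_{t_k})_{k\le L}$. In particular, \eqref{LS2} fails for every ESRF.
\end{theorem}

\subsection{Full observations.}

\begin{lemma}\label{tails}
In the setting of Theorem \ref{full}, put
\[
\Gamma_m=\Lambda_{t_m}^{2/3}+\sup_{t\le t_m}\|\hat X_t\|^2+\max_{k\le m}\|\hat Z_k\|^2 .
\]
Then $\E e^{\lambda\Gamma_L}\le c_\lambda$ for all $\lambda$.
\end{lemma}

The proof is given in Appendix \ref{appA}.

\begin{proof}[Proof of Theorem \ref{full}]
By Lemma \ref{tails}, the variables $\Lambda_T$, $\|\hat Z_k\|$ and $\|\hat Z^f_k\|$ are bounded in every $L^r$. The increments $X_s-X_{\eta(s)}$ and $\hat Z^f_k-\hat Z_k$ are then $O(\sqrt h)$ in every $L^r$. By \eqref{Lip}, \eqref{exp} and H\"older's inequality, $\|R_k\|_r\lesssim h^{3/2}$ and $\|K^h_k-K(Z_k)\|_r\lesssim\sqrt h$. Moreover $\Delta V_k$ is independent of the past and of $\Delta\Xi_k$. The inequalities of Minkowski and Burkholder therefore show that
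\[
\cS'=\cS+\sum_k\|R_k\|+h\sum_k\|\Delta\Xi_k\|
\]
is $O(\sqrt h)$ in every $L^r$.

Let $y_k=\|e_k\|+n\|\hat e_k\|$. For linear $g$, \eqref{T} implies the Kalman identity $K^h_k=K(Z_{k+1})$. On $\{\Gamma_m\le n\}$ we thus have $|K^h_k|\lesssim n$ for $k<m$, and for $k\le m$
\[
\|B(Z_k)-B(X_{t_k})\|\lesssim y_k,\qquad|\delta_k|\lesssim n^{-1/2}y_k,\qquad\Lambda_{t_m}|\delta_k|\lesssim ny_k .
\]
In addition, $\|Z^f_k-X_{t_k}\|\lesssim\|e_k\|+h\Lambda_T+\|\Delta\Xi_k\|$. Summing \eqref{err} gives $\|\hat e_m\|\lesssim\cS'+h\sum_{k<m}y_k$, and it bounds $\|e_m\|$ by the right-hand side of the first inequality in \eqref{hyp}. So Lemma \ref{stab} applies. Finally, \eqref{LS2} follows from $\|X_t-X_{\eta(t)}\|_2\lesssim\sqrt h$.
\end{proof}

\subsection{Partial observations.}

The idea behind Theorem \ref{counter} is as follows. With probability $e^{-cn^2}$, a wrongly signed empirical correlation drives the innovation up to order $n^3$. This resembles catastrophic filter divergence \cite{KMT}. The large innovation creates a saddle point with expansion rate $n^2$. Remaining near it for a time $t$ has probability about $e^{-n^2t}$, but multiplies squared distances by $e^{2n^2t}$. For large $t$ the gain outweighs both costs.

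We apply this to two solutions with the same sampled data. The coupling method is that of \cite{MGY}, and the initial separation comes from L\'evy areas, as in \cite{CC}. For other smooth equations with slow convergence see \cite{HHJ}.

\begin{proof}[Proof of Theorem \ref{counter}]
We take $f(y)=Ay+\varphi(y)\mathbf e_1$ with $Ay=(y_2,0,0)$. The function $\varphi$ is constructed in Step 2 and vanishes for $|y_1|\le1$. With positive probability, $\vartheta_t=g(\Xr_t)$ satisfies $|\vartheta|\le1$ on $[0,T]$. We condition on such a signal path, and all estimates are uniform in it. In this proof, $c$ may depend on $M$ but not on $n$, $h$ or $T$, and $o(1)$ refers to $n\to\infty$.

Let $\alpha=\sqrt{1-1/M}$. Complete $o^1=\alpha^{-1}((1,0,\dots,0)^\top-\mathbf 1/M)$ to an orthonormal basis $o^1,\dots,o^{M-1}$ of $\mathbf 1^\perp$. The first entry of $o^j$ vanishes for $j\ge2$. Put $m=\bar X$, $a^j=Xo^j$ and $a=a^1$; lower indices denote components. Then $X^{(1)}=m+\alpha a$ and $K=\sum_ja^j_1a^j$. Equation \eqref{lim} becomes
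\begin{equation}\label{sys}
\begin{aligned}
\dd a^j&=\big(Aa^j+(\varphi(X)o^j)\mathbf e_1-\tfrac12a^j_1K\big)\dd t+\dd\beta^j,\\
\dd m&=\big(Am+\bar\varphi(X)\mathbf e_1+(\vartheta-m_1)K\big)\dd t+KC^{1/2}\dd V+M^{-1/2}\dd\beta^0,
\end{aligned}
\end{equation}
with independent standard Brownian motions $\beta^0,\dots,\beta^{M-1}$ in $\R^3$.

\medskip\noindent\emph{Step 0: a linear saddle.} For a scalar Brownian motion $b$, consider
\begin{equation}\label{saddle}
\dd x=v\dd\tau,\qquad\dd v=x\dd\tau+\dd b,\qquad z_\pm=x\pm v,\qquad|z_\pm(0)|\le1 .
\end{equation}
The vector $(e^{-\tau}z_+(\tau),z_-(\tau))$ is Gaussian with mean in $[-1,1]^2$, and its covariance tends to $\frac12\Id$. Hence there are $c_0>0$ and $\ell\ge2$ with $c_0e^\ell\ge16$ such that
\[
\P\big[|z_+(\tau)|\le\tfrac12,\ |z_-(\tau)|\le\tfrac12\big]\ge c_0e^{-\tau}\qquad\text{for }\tau\ge\ell .
\]
Fix $R\ge1$ so large that $|x|,|v|\le R/6$ on $[0,2\ell]$ outside an event of probability $c_0e^{-2\ell}/4$.

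\medskip\noindent\emph{Step 1: a large innovation.} We first study the auxiliary system
\begin{equation}\label{aux}
a^j=\beta^j,\qquad\dd m=(Am-m_1K)\dd t+KC^{1/2}\dd V+M^{-1/2}\dd\beta^0
\end{equation}
on $[0,4]$. It does not involve $\varphi$. Let $n$ be large and $\lambda=2\log n$. Take the step function that equals $(1,-\lambda(\lambda+1))$ on $[1,2]$, equals $(1,\lambda)$ on $[3,3+1/\lambda]$, and vanishes elsewhere. Obtain $(\gamma_1,\gamma_2)$ from it by replacing each jump with a linear piece of duration $1/n$. Put
\[
\gamma_3(t)=-Rn\min(t,1),\qquad\gamma^0(t)=\tfrac nR\min(t,1)\big(\tfrac1{\lambda+1}-\tfrac12,\,1,\,0\big).
\]
Then $\int_0^4(|\dot\gamma|^2+|\dot\gamma^0|^2)\dd t\le cn^2$. By the Cameron-Martin formula and the Brownian small ball estimate, with probability at least $e^{-cn^2}$ we have
\[
|a-\gamma|,\ |a^2|,\dots,|a^{M-1}|,\ |M^{-1/2}\beta^0-\gamma^0|\le\tfrac1{2n}\qquad\text{on }[0,4].
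\]
On this event $|K_1|,|K_2|\le c\lambda^2$ and $|K_3|\le cn$. With conditional probability at least $\frac12$, the three components of $\int KC^{1/2}\dd V$ are then bounded by $\lambda^3$, $\lambda^3$ and $n^2$. Assume this too.

The pair $\mu=(m_1,m_2)$ solves a linear equation with matrix $\left(\begin{smallmatrix}-K_1&1\\-K_2&0\end{smallmatrix}\right)$. It is driven by $(\gamma^0_1,\gamma^0_2)$ plus a path of size $O(\lambda^3)$. The matrix is within $O(\lambda^2/n)$, in $L^1(0,4)$, of the piecewise constant matrix given by the step function. The latter equals
\[
\begin{pmatrix}-1&1\\\lambda(\lambda+1)&0\end{pmatrix}\text{ on }[1,2],\qquad
\begin{pmatrix}-1&1\\-\lambda&0\end{pmatrix}\text{ on }[3,3+1/\lambda],\qquad
\begin{pmatrix}0&1\\0&0\end{pmatrix}\text{ elsewhere}.
\]
The first of these has eigenvalue $\lambda$ with eigenvector $(\frac1{\lambda+1},1)$, and its exponential at time $t$ is bounded by $c\lambda e^{\lambda t}$. On the other intervals the propagators are bounded. Variation of constants and Gronwall's inequality, applied on $[1,2]$ to $e^{-\lambda(t-1)}\mu$, give
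\[
Re^{-\lambda(t-1)}\mu(t)=n\big(\tfrac1{\lambda+1},1\big)+O(\lambda^c)\qquad\text{for }t\in[1,2].
\]
Continuing in the same way, $R\mu/n^3$ is within $o(1)$ of $(0,1)$, $(1,1)$, $(1,0)$ and $(1,0)$ at the times $2$, $3$, $3+1/\lambda$ and $4$, respectively. Also $|\mu|\le cn^3$ and $|m_3|\le cn^4$ on $[0,4]$.

By the pigeonhole principle, there is a deterministic $u_n$ such that, with probability at least $e^{-cn^2}$, all of this holds and $|m_3+\alpha a_3-u_n|\le1$ at time $4$. Introduce the following affine coordinates on the space of ensembles:
\[
x=\frac{m_3+\alpha a_3-u_n}n,\quad v=na_1,\quad w=\Big(\frac{Rm_1}{n^3}-1,\ \frac{m_2}{n^3},\ \frac{a_2}n,\ \frac{a_3}n+R,\ a^2,\dots,a^{M-1}\Big).
\]
We have shown that, with probability at least $e^{-cn^2}$,
\begin{equation}\label{prep}
\begin{gathered}
|a^j_1|\le2,\quad|a^j|\le cn,\quad|m_1|\le cn^3\quad\text{on }[0,4],\\
|x|\le1/n,\quad|v|\le1/2,\quad|w|\le\varepsilon_n\quad\text{at time }4,
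\end{gathered}
\end{equation}
for a deterministic sequence $\varepsilon_n\to0$.

\medskip\noindent\emph{Step 2: the model.} Choose $\psi\in C_c^\infty((\frac12,2))$ equal to $1$ near $1$. Choose $\phi\in C_c^\infty((-\frac R2,\frac R2))$ with $\phi(s)=s/\alpha$ for $|s|\le R/4$. Let $n_1$ be large, let $n_{i+1}=n_i^2$, and define
\[
\varphi(y)=\sum_{i\ge1}n_i\,\psi\big(Ry_1/n_i^3\big)\,\phi\big((y_3-u_{n_i})/n_i\big).
\]
The summands have disjoint supports, so all derivatives of $\varphi$ of positive order are bounded.

From now on $n$ is one of the $n_i$. Then $|\varphi|\le cn$ on $\{|y_1|\le n^4\}$. While the first line of \eqref{prep} holds, the drifts of \eqref{sys} and \eqref{aux} therefore differ by at most $cn$. A Girsanov transformation of the $\beta^j$ removes this difference up to the exit time, and its density has second moment at most $e^{cn^2}$. By the Cauchy-Schwarz inequality, \eqref{prep} has probability at least $e^{-cn^2}$ for \eqref{sys} as well, with a larger $c$.

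\medskip\noindent\emph{Step 3: two solutions with the same data.} Let $h$ be small in terms of $n$, and let $t',t''$ be the first and last grid points in $[4,4+e^{-n}]$. On $[t',t'']$, reflect $\beta^1_1$ about its piecewise linear interpolant on the grid. This gives a Brownian motion $\tilde\beta^1_1$ with the same grid values. Let $\tilde X$ solve \eqref{sys} with $\tilde\beta^1_1$ in place of $\beta^1_1$. Then $(\tilde X,\mathcal Z^h)$ and $(X,\mathcal Z^h)$ have the same law, so
\begin{equation}\label{two}
\E\|X_T-\tilde X_T\|^2\le4\,\E\|\mathcal Z^h-X_T\|^2 .
\end{equation}
Write $\delta$ for differences between the coordinates of $X$ and $\tilde X$, and put $\Delta=(\delta z_+,\delta z_-,n\,\delta w)$, where $z_\pm=x\pm v$. Call the pair \emph{good} at a given time if $X$ satisfies $|z_\pm|\le1$ and if $|\Delta|\le2|\delta z_+|$.

Condition on the past at time $4$ and assume \eqref{prep}. Near $X_4$, the coefficients and their first two derivatives are bounded by $n^c$. With probability $1-o(1)$, both solutions stay within $e^{-n/4}$ of $X_4$ until $t''$. We may thus cut off the coefficients smoothly outside the unit ball around $X_4$.

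The two solutions have the same Euler approximation started at $t'$, where we integrate $\vartheta$ exactly. Its error at the grid points of $[t',t'']$ is at most $n^c\sqrt{he^{-n}}$ in $L^2$. Insert this bound into the equation for the error, and expand $K$ at $X_4$. Up to $O(n^ce^{-n}\sqrt h)$ in $L^2$, the Euler error of $X$ at $t''$ then equals
\[
\int_{t'}^{t''}\sum_j\partial_{a^j}K(X_4)\big(\beta^j(s)-\beta^j(\eta(s))\big)\,C^{1/2}\dd V_s .
\]
The same holds for $\tilde X$. Subtracting, we get
\[
X_{t''}-\tilde X_{t''}=(2a_1,a_2,a_3)^\top\big|_{t=4}\,I+O(n^ce^{-n}\sqrt h),\qquad I=C^{1/2}\int_{t'}^{t''}(\beta^1_1-\tilde\beta^1_1)\dd V .
\]
By the central limit theorem, $I/\sqrt{he^{-n}}$ tends in law to $\mathcal N(0,2C/3)$ as $h\to0$. So, with conditional probability at least $\frac12$, the variable $|I|$ is comparable to $\sqrt{he^{-n}}$, while $\delta x=(-R+o(1))I$ and $|\delta v|+n|\delta w|=o(|I|)$. For large $n$ it follows that, with probability at least $e^{-cn^2}$,
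\begin{equation}\label{seed}
\text{the pair is good at time }t''\quad\text{and}\quad c^{-1}\sqrt{he^{-n}}\le|\delta z_+|\le c\sqrt{he^{-n}} .
\end{equation}
On this event we still have $|w|=o(1)$.

\medskip\noindent\emph{Step 4: amplification.} Let $T>6$. After $t''$ both solutions are driven by the same noise. Condition on all components of the $\beta^j$ other than $\beta^1_1$, and suppose that they move by at most $n^{-1/2}$ on $[t'',T]$. This has probability at least $e^{-cTn}$, independently of \eqref{seed}.

Let $\mathcal U=\{|x|,|v|\le R/5,\ |w|\le\varepsilon\}$ with a small constant $\varepsilon>0$. In $\mathcal U$ we have $\varphi(X^{(1)})=nx/\alpha$. The function $\varphi$ vanishes at the other members, because $X^{(1)}-X^{(i)}=a/\alpha+O(|w|)$ and $a_3/n$ is close to $-R$. Moreover
\[
K_1=O(|w|+n^{-2}),\qquad K_2=O(|w|),\qquad K_3=-Rv+O(|w|).
\]
Pass to the time $\tau=n^2(t-t'')$, and let $b$ and $V'$ be the Brownian rescalings of $\beta^1_1$ and $V$. In $\mathcal U$, the system \eqref{sys} takes the form
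\begin{equation}\label{fast}
\begin{aligned}
\dd x&=(v+F_1)\dd\tau+n^{-2}G_1\dd V'+\dd\pi_1,\\
\dd v&=(x+F_2)\dd\tau+\dd b,\\
\dd w&=n^{-2}F_3\dd\tau+n^{-4}G_2\dd V'+\dd\pi_2 .
\end{aligned}
\end{equation}
The paths $\pi_i$ come from the conditioned noise. They are bounded by $cn^{-1/2}$ and are the same for both solutions. The $F_i$ and $G_i$ are polynomials in $(x,v,w)$ of bounded degree, with bounded time-dependent coefficients. At $w=0$, the coefficients of the $F_i$ are $O(1/n)$.

Divide $[0,n^2(T-t'')]$ into $N\ge(T-5)n^2/(2\ell)$ windows of equal length $\tau_0\in[\ell,2\ell]$. We stop as soon as one of the following occurs:
\begin{itemize}
\item one of the two solutions leaves $\mathcal U$;
\item $|\Delta|$ reaches $1/n$;
\item the integral of $n^{-4}G_2\dd V'$ along $X$, taken from the start of the current window, reaches modulus $n^{-3}$.
\end{itemize}
Until then, the last line of \eqref{fast} and Gronwall's inequality give
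\[
|w|\le e^{cT}\big(|w(0)|+cn^{-1/2}\big)=o(1),
\]
and $\tilde X$ also has $|w|=o(1)$. Hence $(x,v)$ solves \eqref{saddle} up to a drift, a diffusion coefficient and an additive path, all of size $o(1)$. Taking differences in \eqref{fast}, we see that $\Delta$ solves $\dd\Delta=\mathrm{diag}(1,-1,0)\Delta\dd\tau$ up to drift and diffusion coefficients of size $o(1)|\Delta|$.

Now apply the Burkholder-Davis-Gundy and Gronwall inequalities on a single window. With conditional probability $1-o(1)$, the following three statements hold up to the stopping time. The integral in the third stopping rule stays below its threshold. The pair $(x,v)$ stays within $o(1)$ of the solution of \eqref{saddle} with the same starting point. The vector $\Delta$ differs from the solution of its linear equation by $o(1)$ times its modulus at the start of the window.

Combine this with Step 0, and let $n$ be large. If the pair is good at the start of a window, then with conditional probability at least $c_0e^{-\tau_0}/2$ no stopping occurs, the pair is good at the end, and $|\delta z_+|$ has grown by a factor of at least $e^{\tau_0}/2$. The second stopping rule does not interfere: on these events $|\Delta|$ grows by a factor of at most $2e^{\tau_0}$ per window, so by \eqref{seed} it stays below $1/n$ if $h$ is small in terms of $n$ and $T$.

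Each window thus multiplies our lower bound for $\E|\delta z_+|^2$ by $c_0e^{\tau_0}/8\ge2$. Since $|\delta z_+|\le cn\|X-\tilde X\|$, we conclude that
\[
\liminf_{h\to0}h^{-1}\E\|X_T-\tilde X_T\|^2\ge e^{-cn^2-cTn}\,2^{(T-5)n^2/(2\ell)} .
\]
Fix $T$ with $(T-5)\log2>2\ell c$, and let $n=n_i\to\infty$. The right-hand side tends to infinity. Removing the conditioning on the signal costs only a positive factor, and \eqref{two} completes the proof.
\end{proof}

\section{Discussion.}

The universality observed in \cite{LS} extends to the rates, since the upper bounds use nothing about the transformation beyond \eqref{T}. The limiting factor is the innovation, which multiplies the error in the gain. For linear observations, an error in the mean reaches the gain only after passing through the deviations. An innovation of size $\Lambda$ therefore produces growth at rate $\sqrt\Lambda$ rather than $\Lambda$, which explains the exponent in $(\mathrm M_{1/2})$. With deterministic perturbations, the innovation has heavy tails only if the initial data do. With stochastic perturbations and partial observations, the filter can generate such tails itself.

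\section{Conclusion and Outlook.}

With deterministic perturbations, ESRF converge at the analysis times with strong order $1$ for linear observations and with order $\frac12$ for nonlinear ones. With stochastic perturbations, order $\frac12$ holds under full linear observations and can fail under partial ones.

Several questions remain. We have not shown that $(\mathrm M_1)$ is necessary in Theorem \ref{main}(b) or Theorem \ref{full}. Theorem \ref{counter} excludes order $\frac12$ but does not identify the worst-case rate, and its model depends on $M$. Finally, like those of \cite{LS}, our upper bounds concern a finite time horizon and a bounded initial spread.

\appendix
\section{Proof of the Lemmas.}\label{appA}

\subsection{Proof of Lemma \ref{quad}.}
We write the local error as a martingale difference plus a telescoping term, in the manner of \cite{Gor}. Let $\gamma_t=\mathcal N(0,t\,\Id)$ on $\R^p$, so that $\gamma_0$ is the Dirac mass at $0$. Put
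\[
\theta_j=\tfrac12(\gamma_j+\gamma_{j+1})-\int_j^{j+1}\gamma_t\dd t .
\]
For $j\ge1$, the error formula of the trapezoidal rule gives $\theta_j=\frac12\int_j^{j+1}(t-j)(j+1-t)\,\partial_t^2\gamma_t\dd t$. By scaling, $\int(1+|v|)\,|\theta_j|(\mathrm dv)\le c(p)j^{-3/2}$. Hence $\mu=\frac12\gamma_0+\sum_{j\ge0}\theta_j$ is a finite signed measure with finite first moment. Since $\gamma_1*\theta_j=\theta_{j+1}$,
\begin{equation}\label{poisson}
(\gamma_1-\gamma_0)*\mu=\tfrac12(\gamma_1-\gamma_0)-\theta_0=\int_0^1\gamma_t\dd t-\gamma_0 .
\end{equation}
The function $\Psi(u,\sigma)=\int F(u+\sqrt h\,\sigma v)\,\mu(\mathrm dv)$ satisfies
\begin{equation}\label{Psi}
|\Psi(u,\sigma)-\Psi(u',\sigma')|\le c(p)\big(|u-u'|+\sqrt h\,|\sigma-\sigma'|\big).
\end{equation}

For $s\in[t_k,t_{k+1}]$ let $U^k_s=U_{t_k}+\sigma_{t_k}(V_s-V_{t_k})$. Then $\|U_s-U^k_s\|_r\lesssim Ah$. Define $\Psi_k=\Psi(U_{t_k},\sigma_{t_k})$ and
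\[
\xi_k=\int_{t_k}^{t_{k+1}}\big(F(U^k_s)-F(U_{t_k})\big)\dd s-h\big(\Psi(U^k_{t_{k+1}},\sigma_{t_k})-\Psi_k\big).
\]
By \eqref{poisson}, the $\xi_k$ are martingale differences, and $\|\xi_k\|_r\lesssim Ah^{3/2}$. Burkholder's inequality, whose constant does not depend on the dimension, bounds the maximum of their partial sums by $cAh$ in $L^r$. By \eqref{Psi},
\[
\Big\|\int_{t_k}^{t_{k+1}}\big(F(U_s)-F(U_{t_k})\big)\dd s-\xi_k-h(\Psi_{k+1}-\Psi_k)\Big\|_r\lesssim Ah^2 .
\]
It remains to sum over $k$ and to note that
\[
\big\|\max_m|\Psi_m-\Psi_0|\big\|_r\lesssim\big\|\sup_t|U_t-U_0|\big\|_r+\sqrt h\sum_k\|\sigma_{t_{k+1}}-\sigma_{t_k}\|_r\lesssim A .
\]

\subsection{Proof of Lemma \ref{cons}.}
The gains $K_t$ and $K^h_k$ are bounded. Hence $\Xr$, $\bar X$ and $\bar Z$ have drifts of linear growth, and their martingale parts are stochastic integrals with bounded integrands. Gronwall's inequality gives the first claim, with $\zeta'$ equal to one plus the suprema of these martingales.

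It follows that $\|X_s-X_{\eta(s)}\|_{2r}\lesssim\sqrt h\,(1+\|\zeta\|_{2r})$. By \eqref{Lip} and \eqref{exp}, we also have $|K^h_k-K(Z_k)|\lesssim h(1+\|Z_k\|)$. The inequalities of Minkowski, H\"older and Burkholder-Davis-Gundy now give the general bound on $\cS$.

Let $g$ be affine with linear part $G$. The deviations $\hat X_t$ have a bounded time derivative, and $\|\hat Z^f_k-\hat Z_k\|\lesssim h$. Therefore $|K_t-K_s|\lesssim|t-s|$ and $|K^h_k-K(Z_k)|\lesssim h$. Compose $B$ with the metric projection onto the convex set $\{\|\hat X\|\le\kappa\}$ to make it globally Lipschitz. Lemma \ref{quad}, with $A\lesssim\|\Lambda_T\|_r$, then bounds the sums of the first term of $\rho_k$. The third term equals $-K_{t_k}G\int_{t_k}^{t_{k+1}}(t_{k+1}-s)\dd\bar X_s$. All remaining sums in \eqref{S} thus consist of time integrals of processes bounded by $ch\Lambda_T$ and $\dd V$-integrals of adapted processes bounded by $ch$. This proves the last claim.

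\subsection{Proof of Lemma \ref{tails}.}
After the change of variables $x\mapsto(G^\top C^{-1}G)^{1/2}x$, we may assume that $G^\top C^{-1}G=\Id$. Let $P_t=P(X_t)$ and $\cV_t=\tr P_t$. Since $\tr P_t^2\ge\cV_t^2/d$, It\^o's formula gives
\[
\dd\cV_t\le\big(c(1+\cV_t)-\cV_t^2/d\big)\dd t+\dd\mathcal M_t,\qquad\dd\langle\mathcal M\rangle_t\le4|Q|\cV_t\dd t,
\]
with a continuous local martingale $\mathcal M$. Let $r\ge1$. Outside an event of probability $e^{-r}$, we have $\mathcal M_t\le\frac12r^{1/3}\langle\mathcal M\rangle_t+r^{2/3}$ for all $t$. Young's inequality then yields
\[
\sup_{t\le T}\cV_t+\int_0^T\cV_t^2\dd t\lesssim r^{2/3}.
\]
The martingale part $N$ of $\bar X$ has quadratic variation at most $c(1+\int_0^T\cV_t^2\dd t)$. Outside a further event of probability $ce^{-r}$, we therefore have $\zeta+\sup_t(|N_t|+|\Xr_t|)\lesssim r$. The process $U=\bar X-N$ satisfies $\dot U=\bar f(X)-PU+P(\Xr-N)$, whence
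\[
\tfrac{\mathrm d}{\mathrm dt}|U|^2\le2|U||\bar f(X)|+\tfrac12|P||\Xr-N|^2\lesssim|U|^2+r^{8/3}.
\]
Thus $\Lambda_T^{2/3}+\sup_t\cV_t\lesssim r^{8/9}$ with probability at least $1-ce^{-r}$. This gives all exponential moments of the first two terms of $\Gamma_L$.

Now let $\cV_k=\tr P(Z_k)$ and $\cV^f_k=\tr P(Z^f_k)$. By \eqref{T}, $P(Z_{k+1})=P(Z^f_k)(\Id+hP(Z^f_k))^{-1}$. Jensen's inequality gives $\cV_{k+1}\le\psi(\cV^f_k)$, where $\psi(x)=x/(1+hx/d)\le d/h$. For given $\lambda$ it therefore suffices to consider small $h$, and then $\cV_k\le d/h$ for all $k\ge0$. By concavity,
\[
\cV_{k+1}\le\cV_k-\frac{h\cV_k^2}{2d}+\psi'(\cV_k)(\cV^f_k-\cV_k),\qquad0\le\psi'\le1 .
\]
Moreover $\cV^f_k-\cV_k\le ch\cV_k+\xi_k+2\|\Delta\Xi_k\|^2$, where, given the past, $\xi_k$ is a centered Gaussian with variance at most $ch\cV_k$. Use the Cauchy-Schwarz inequality, and Jensen's inequality for the average $\|\Delta\Xi_k\|^2$. For small $h$, the conditional expectation of $e^{\lambda\cV_{k+1}}$ is then at most
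\[
\exp\Big(\lambda\cV_k-\frac{\lambda h\cV_k^2}{2d}+c_\lambda h(1+\cV_k)\Big)\le\exp(\lambda\cV_k+c'_\lambda h).
\]
The maximal inequality for supermartingales gives $\P[\max_k\cV_k>x]\le c''_\lambda e^{-\lambda x}$. As $\lambda$ is arbitrary, the lemma follows.

\section{Bounds for the pseudo-inverse perturbation.}\label{appB}

We prove Lemma \ref{lex}. For an ensemble $X$, let $E=(M-1)^{-1/2}\hat X$. This matrix has rank at most $d_*$; let $\sigma(E)$ be its $d_*$-th singular value. Then $(M-1)^{-1/2}D(X)=\frac12Q(E^\dagger)^\top$. Wedin's inequality \cite{Wed},
\[
|E^\dagger-E'^\dagger|_F\le3\max(|E^\dagger|,|E'^\dagger|)^2\,|E-E'|_F,
\]
shows that $D$ is a bounded Lipschitz function of $\hat X$ on each set $\mathcal D=\{|E|_F^2\le b,\ \sigma(E)^2\ge a\}$ with $a>0$, uniformly in $M$. On such a set $\hat X_t$ has a bounded time derivative. It therefore suffices to show that both filters stay in $\mathcal D$ for
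\[
b=e^{2\Lip(f)T}\big(b_0+T(\tr Q+1)\big),\qquad a=a_0e^{-2\omega T},\qquad\omega=b\big(\Lip(f)^2|Q^{-1}|+\Lip(g)^2|C^{-1}|\big).
\]

Let $Z_k\in\mathcal D$ have normalized deviations $E$. Those of the forecast are $E^f=E+hF+\frac h2Q(E^\dagger)^\top$, where $|F|_F\le\Lip(f)|E|_F$. Since $\tr(QEE^\dagger)\le\tr Q$ and $|\cT_k|\le1$,
\begin{equation}\label{up}
|E^f\cT_k|_F^2\le|E^f|_F^2\le(1+2h\Lip(f))|E|_F^2+h\tr Q+c(a,b)h^2 .
\end{equation}
Next, take a singular value decomposition $E=U_1\Sigma U_2^\top$ with $\Sigma$ of size $d_*\times d_*$. For a unit vector $u\in\R^{d_*}$,
\[
U_2^\top(E^f)^\top U_1u=\Sigma u+hU_2^\top F^\top U_1u+\tfrac h2\Sigma^{-1}U_1^\top QU_1u .
\]
The squared norm of this vector is at least
\[
|\Sigma u|^2-2h|F||\Sigma u|+h/|Q^{-1}|\ge\big(1-h|F|^2|Q^{-1}|\big)|\Sigma u|^2 .
\]
Together with \eqref{T}, this gives
\begin{equation}\label{down}
\sigma(E^f\cT_k)^2\ge\frac{1-h|F|^2|Q^{-1}|}{1+h|H|^2|C^{-1}|}\,\sigma(E)^2\ge(1-h\omega)\sigma(E)^2,
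\end{equation}
provided that $|E^f|_F^2\le b$. Choose $h_0$ with $h_0c(a,b)\le1$ and $h_0\omega\le\frac12$. Induction on \eqref{up} and \eqref{down} then keeps $Z_k$ in $\mathcal D$.

The coefficients of \eqref{lim} are locally Lipschitz on the open set $\{\sigma(E)>0\}$, so there is a unique local solution. Its deviations $E_t$ are continuously differentiable, and one filter step of size $\varepsilon$ from $X_t$ reproduces $E_{t+\varepsilon}$ up to $o(\varepsilon)$. Letting $\varepsilon\to0$ in \eqref{up} and \eqref{down} gives, almost everywhere,
\[
\tfrac{\mathrm d}{\mathrm dt}|E_t|_F^2\le2\Lip(f)|E_t|_F^2+\tr Q,\qquad\tfrac{\mathrm d}{\mathrm dt}\sigma(E_t)^2\ge-\omega\,\sigma(E_t)^2 .
\]
Hence $X_t\in\mathcal D$. The equation for the mean then has a bounded gain and a drift of linear growth, so the solution exists on all of $[0,T]$.

\begin{thebibliography}{99}
\bibitem{Alt} R. Altmeyer, \emph{Central limit theorems for discretized occupation time functionals}, arXiv:1909.00474.
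\bibitem{AC} R. Altmeyer and J. Chorowski, \emph{Estimation error for occupation time functionals of stationary Markov processes}, arXiv:1610.05225.
\bibitem{And} J. L. Anderson, \emph{An ensemble adjustment Kalman filter for data assimilation}, Mon. Weather Rev. 129, 2001.
\bibitem{BR} K. Bergemann and S. Reich, \emph{An ensemble Kalman-Bucy filter for continuous data assimilation}, Meteorol. Z. 21, 2012.
\bibitem{BEM} C. H. Bishop, B. J. Etherton and S. J. Majumdar, \emph{Adaptive sampling with the ensemble transform Kalman filter. Part I}, Mon. Weather Rev. 129, 2001.
\bibitem{BSWW} D. Bl\"omker, C. Schillings, P. Wacker and S. Weissmann, \emph{Continuous time limit of the stochastic ensemble Kalman inversion: strong convergence analysis}, SIAM J. Numer. Anal. 60, 2022.
\bibitem{BDG} O. Butkovsky, K. Dareiotis and M. Gerencs\'er, \emph{Approximation of SDEs: a stochastic sewing approach}, Probab. Theory Related Fields 181, 2021.
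\bibitem{CJY} N. K. Chada, A. Jasra and F. Yu, \emph{Multilevel ensemble Kalman-Bucy filters}, arXiv:2011.04342.
\bibitem{CC} J. M. C. Clark and R. J. Cameron, \emph{The maximum rate of convergence of discrete approximations for stochastic differential equations}, in Stochastic Differential Systems, Springer, 1980.
\bibitem{dWRS} J. de Wiljes, S. Reich and W. Stannat, \emph{Long-time stability and accuracy of the ensemble Kalman-Bucy filter for fully observed processes and small measurement noise}, SIAM J. Appl. Dyn. Syst. 17, 2018.
\bibitem{Gor} M. I. Gordin, \emph{The central limit theorem for stationary processes}, Dokl. Akad. Nauk SSSR 188, 1969.
\bibitem{HHJ} M. Hairer, M. Hutzenthaler and A. Jentzen, \emph{Loss of regularity for Kolmogorov equations}, Ann. Probab. 43, 2015.
\bibitem{HJ} M. Hutzenthaler and A. Jentzen, \emph{On a perturbation theory and on strong convergence rates for stochastic ordinary and partial differential equations with nonglobally monotone coefficients}, Ann. Probab. 48, 2020.
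\bibitem{KMT} D. Kelly, A. J. Majda and X. T. Tong, \emph{Concrete ensemble Kalman filters with rigorous catastrophic filter divergence}, Proc. Natl. Acad. Sci. USA 112, 2015.
\bibitem{L} T. Lange, \emph{Derivation of Ensemble Kalman-Bucy Filters with unbounded nonlinear coefficients}, arXiv:2012.07572.
\bibitem{LS0} T. Lange and W. Stannat, \emph{On the continuous time limit of the ensemble Kalman filter}, Math. Comp. 90, 2021.
\bibitem{LS} T. Lange and W. Stannat, \emph{On the continuous time limit of Ensemble Square Root Filters}, arXiv:1910.12493, version dated December 1, 2020.
\bibitem{MG} T. M\"uller-Gronbach, \emph{The optimal uniform approximation of systems of stochastic differential equations}, Ann. Appl. Probab. 12, 2002.
\bibitem{MGY} T. M\"uller-Gronbach and L. Yaroslavtseva, \emph{Sharp lower error bounds for strong approximation of SDEs with discontinuous drift coefficient by coupling of noise}, Ann. Appl. Probab. 33, 2023.
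\bibitem{Wed} P.-\AA. Wedin, \emph{Perturbation theory for pseudo-inverses}, BIT 13, 1973.
\bibitem{WH} J. S. Whitaker and T. M. Hamill, \emph{Ensemble data assimilation without perturbed observations}, Mon. Weather Rev. 130, 2002.
\end{thebibliography}
\end{document}
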